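\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\m}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the finiteness conjecture]{A short proof of the finiteness conjecture in $(\SL_2\Zbb_{\ge0})^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B\in\SL_2\Rbb$ be simultaneously conjugate to nonnegative matrices. Panti and Sclosa proved that, if the same is true of $A,B\m$, or if $A$ and $B$ have integer entries, then one of $A,B,AB,A^2B,AB^2$ realizes the joint spectral radius of the pair. We give a short proof of their theorem, including the determination of all optimal products. In the integer case, the Cayley-Hamilton identity cancels repeated factors until only two blocks are left, and one positive linear form then bounds every product of these blocks.
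\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 15A60; 15B48; 05A05}

\maketitle

\section{Introduction}\label{intro}

The \newword{joint spectral radius} of a finite set $\Sigma$ of real $d\times d$ matrices is the growth rate
\[
\tilde\rho(\Sigma)=\lim_{n\to\infty}\max\{\norm{C}^{1/n}:C\in\Sigma^n\}
\]
of the largest product of $n$ factors from $\Sigma$. Writing $\rho$ for the ordinary spectral radius, a theorem of Berger and Wang~\cite{BW} says that
\begin{equation}\label{eqBW}
\tilde\rho(\Sigma)=\sup\{\rho(C)^{1/n}:n\ge1,\ C\in\Sigma^n\}.
\end{equation}
The \newword{finiteness conjecture} of Lagarias and Wang~\cite{LW} predicted that this supremum is attained. It already fails for pairs of nonnegative $2\times2$ matrices~\cite{BM,HMST}, but it holds for pairs of $2\times 2$ binary matrices~\cite{JB} and, by the theorem of Panti and Sclosa~\cite{PS} that concerns us here, for pairs in $\SL_2\Zbb_{\ge0}$.

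The proof in~\cite{PS} combines hyperbolic geometry, a lemma of J{\o}rgensen and Smith~\cite{JS}, and, for integer matrices, more than a dozen lemmas on traces of words. Later work of Laskawiec~\cite{L} and Gao~\cite{G}, again building on~\cite{JS}, shows that in the hard configuration the fastest growth occurs along Sturmian sequences; Morris and Sidorov~\cite{MS} had found formulas for the Sturmian slope, assuming such a structure. The proof below needs none of this theory. Apart from~\eqref{eqBW}, it uses only elementary facts about $2\times2$ matrices.

Let $\Sigma=\{A,B\}\subset\SL_2\Rbb$. A nonempty word $w$ in the letters $a,b$ has a length $\abs{w}$ and determines a product $W$ of $A$ and $B$. We call $w$ \newword{optimal} if it is not a proper power and $\rho(W)^{1/\abs{w}}=\tilde\rho(\Sigma)$; optimal words are always counted up to rotation. As in~\cite{PS}, the pair $A,B$ is \newword{coherently oriented} if it is simultaneously conjugate to a pair of nonnegative matrices, and \newword{well oriented} if moreover $A,B\m$ is not coherently oriented. A matrix of trace greater than $2$ is \newword{hyperbolic}. Its eigenlines are its attracting and repelling fixed points on the boundary of the hyperbolic plane, and its \newword{axis} is the geodesic joining them.

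Assume that $A,B$ are coherently oriented and do not commute, and that $\tr(A)\le\tr(B)$. Here is the classification of Panti and Sclosa, with their numbering.

\begin{itemize}
\item[(I)] Let $A,B$ be hyperbolic with intersecting axes. The optimal words are $b$ and, when the traces agree, $a$.
\item[(II)] Let $A,B$ share a fixed point. For different traces, only $b$ is optimal. For equal traces:
\begin{itemize}
\item[(II.1)] if the shared point attracts for one matrix and repels for the other, the optimal words are $a$ and $b$;
\item[(II.2)] if not, all words other than proper powers are optimal.
\end{itemize}
\item[(III)] Let $A,B$ be well oriented with equal traces. Then only $ab$ is optimal.
\item[(IV)] Let $A,B$ be well oriented with different traces, and let $\tr(A)$, $\tr(B)$, $\tr(AB)$ be integers. Put $e=\tr(AB)-\tr(B^2)$.
\begin{itemize}
\item[(IV.1)] For $e<0$, only $b$ is optimal.
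\item[(IV.2)] For $e=0$, only $ab^2$ is optimal.
\item[(IV.3)] For $e>0$, the difference $\tr((AB)^3)-\tr((AB^2)^2)$ has absolute value at least $2$. Only $ab$ is optimal when it is positive, and only $ab^2$ when it is negative.
\item[(IV.4)] Each of (IV.1)--(IV.3) can fail for nonintegral traces.
\end{itemize}
\end{itemize}
We will see that the well oriented pairs are exactly those not covered by (I) or (II), and that $b$ is optimal for commuting pairs. The statement in the abstract follows, with $A^2B$ arising when the names of $A$ and $B$ are exchanged.

Several of our tools have precedents. Discarding factors by entrywise domination is the method of Jungers and Blondel~\cite{JB}. The constant in our Lemma~\ref{form} is the trace of one matrix against the Perron projection of the other, the quantity that occurs in~\cite[Theorem~2.3]{MS}. The trace description of the possible configurations goes back to~\cite{JS} (see also~\cite{L}), and the use of the euclidean norm for sets closed under transposition is well known~\cite{PW}. The congruence at the end of Theorem~\ref{thmIV3} is taken from~\cite{PS}. The simplification comes from cancelling factors, at a controlled cost, instead of comparing words of equal length: at most two cancellation rules bring each case within reach of Lemma~\ref{form}.

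In~\S\ref{pairs} we put pairs in triangular form and prove that lemma. Statements (I)--(III) occupy~\S\ref{words}, and (IV.4) occupies~\S\ref{counter}. In~\S\ref{integer} we prove the two lemmas needed for integer traces and deduce (IV.1); they give (IV.2) in~\S\ref{secIV2} and (IV.3) in~\S\ref{secIV3}.

\section{Coherently oriented pairs}\label{pairs}

Inequalities between matrices or vectors are meant entrywise. For a nonnegative square matrix $M$ we use the following standard facts.
\begin{itemize}
\item $M$ has a nonnegative eigenvector with eigenvalue $\rho(M)$.
\item If $M\le N$ then $\rho(M)\le\rho(N)$.
\item If $f$ is a positive row vector and $fM\le\kappa f$, then $\rho(M)\le\kappa$; if $fM<\kappa f$, then $\rho(M)<\kappa$. (Apply both sides to the above eigenvector.)
\end{itemize}
If also $M\in\SL_2\Rbb$, its diagonal entries have product at least $1$. Hence $\tr(M)\ge2$ and $\tr(M)=\rho(M)+\rho(M)\m$, so traces and spectral radii are ordered in the same way. For all $M,N\in\SL_2\Rbb$, the Cayley-Hamilton identity $M+M\m=\tr(M)I$ gives
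\begin{equation}\label{eqtrace}
\tr(MN)+\tr(M\m N)=\tr(M)\tr(N).
\end{equation}

Let $A,B\in\SL_2\Rbb$ have trace at least $2$, and write
\[
x=\tr(A),\quad y=\tr(B),\quad z=\tr(AB),\quad \alpha=\rho(A),\quad\beta=\rho(B).
\]
The pair is \newword{reducible} if it has a common eigenvector, that is, a shared fixed point. Suppose it is irreducible, and choose eigenvalues $\lambda$ of $A$ and $\mu$ of $B$. In a basis $v_B,v_A$ of corresponding eigenvectors of $B$ and $A$ we have
\begin{equation}\label{eqform}
A=\begin{pmatrix}\lambda\m&0\\p&\lambda\end{pmatrix},\quad
B=\begin{pmatrix}\mu&q\\0&\mu\m\end{pmatrix},\quad
pq=z-\frac\lambda\mu-\frac\mu\lambda\ne0.
\end{equation}
When $pq>0$ we can rescale $v_A$ so that $p=q>0$. (The sign of the determinant of a change of basis never matters, since swapping the coordinates preserves nonnegativity.)

\begin{lemma}\label{coherent}
An irreducible pair is coherently oriented if and only if $z>\alpha/\beta+\beta/\alpha$. A reducible noncommuting pair is always coherently oriented, and never well oriented.
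\end{lemma}
\begin{proof}
Take $\lambda=\alpha$ and $\mu=\beta$ in~\eqref{eqform}. The inequality says that $pq>0$, and so yields a nonnegative pair. Conversely, if $A,B$ are nonnegative we may choose $v_A,v_B\ge0$. The vectors
\[
A^nv_B=\alpha^{-n}v_B+p\,(\alpha^{n-1}+\alpha^{n-3}+\cdots+\alpha^{1-n})\,v_A
\]
are then nonnegative, and the sum in parentheses is at least $n$. This forces $p>0$, and symmetrically $q>0$.

In a reducible noncommuting pair one matrix is hyperbolic, because upper unitriangular matrices commute. Diagonalize it; the other becomes triangular with positive diagonal, and changing the sign of a basis vector if necessary makes it nonnegative. The same applies to $A,B\m$.
\end{proof}

\begin{lemma}\label{theta}
Let $A,B$ be irreducible and coherently oriented, and put $\Theta=z-\alpha\beta-(\alpha\beta)\m$. Then $\Theta\ne0$. The pair is well oriented precisely when $\Theta>0$, and is hyperbolic with intersecting axes precisely when $\Theta<0$.
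\end{lemma}
\begin{proof}
For $\lambda=\alpha\m$ and $\mu=\beta$, formula~\eqref{eqform} gives $\Theta=pq\ne0$. We have $\tr(AB\m)=xy-z=\alpha/\beta+\beta/\alpha-\Theta$, so the claim on well oriented pairs follows from Lemma~\ref{coherent}.

Now take $\lambda=\alpha$, $\mu=\beta$ and $p,q>0$. Then
\begin{equation}\label{eqtheta}
\Theta=pq-(\alpha-\alpha\m)(\beta-\beta\m),
\end{equation}
which can be negative only if both matrices are hyperbolic. If they are, the axis of $A$ joins $0$ to $-(\alpha-\alpha\m)/p$, and that of $B$ joins $\infty$ to $-q/(\beta-\beta\m)$. They meet if and only if $q/(\beta-\beta\m)<(\alpha-\alpha\m)/p$, that is, $\Theta<0$.
\end{proof}

\begin{lemma}\label{form}
Let $A,B$ be irreducible and coherently oriented, with $\beta>1$, and put
\[
c=\frac{\beta\tr(A)-\tr(A\m B)}{\beta-\beta\m}.
\]
Every product $W$ of $m$ copies of $A$ and $n$ copies of $B$ satisfies
\[
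\rho(W)\le\max\{\alpha,c\}^m\beta^n.
\]
If $\Theta<0$ and $m,n\ge1$, then $\rho(W)<\alpha^m\beta^n$.
\end{lemma}
\begin{proof}
Use~\eqref{eqform} with $\lambda=\alpha$, $\mu=\beta$ and $p,q>0$. By~\eqref{eqtrace}, the numerator of $c$ is $z-x/\beta=(\beta-\beta\m)\alpha\m+pq$. Therefore the positive row vector $f=(f_1,f_2)=(\beta-\beta\m,\,q)$ satisfies
\[
fA=(cf_1,\alpha f_2),\qquad fB=\beta f.
\]
Thus $fW\le\max\{\alpha,c\}^m\beta^nf$, which proves the first claim.

By~\eqref{eqtheta}, $c-\alpha=\Theta/(\beta-\beta\m)$. So for $\Theta<0$ the inequality $fA\le\alpha f$ holds and is strict in the first coordinate. As the first row of $B$ is positive, $fAB<\alpha\beta f$. Rotate $W$ so that it begins with $AB$. Invertible nonnegative matrices preserve strict inequalities, so $fW<\alpha^m\beta^nf$.
\end{proof}

\section{Words}\label{words}

Let $F_2$ be the free group on $a,b$. Its elements are written in lowercase, their images under $a\mapsto A$, $b\mapsto B$ in uppercase, and we set $[w]=\tr(W)$. A \newword{word} is always a nonempty product of $a$ and $b$, without inverses. By~\eqref{eqBW}, the optimal words are those that maximize $\rho(W)^{1/\abs{w}}$ and are not proper powers. From here on $A,B$ are coherently oriented and do not commute, and $x\le y$.

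\begin{theorem}\label{thmI}
If $A,B$ are hyperbolic with intersecting axes, the optimal words are $b$ and, when $x=y$, also $a$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{theta} and~\ref{form}, a word $w$ containing both letters has $\rho(W)<\beta^{\abs{w}}$.
\end{proof}

\begin{theorem}\label{thmII}
If $A,B$ are reducible, the optimal words are as listed in~\textup{(II)}.
\end{theorem}
\begin{proof}
Make both matrices upper triangular, so that diagonal entries multiply; since they do not commute, $\beta>1$. Let $w$ contain $m$ letters $a$ and $n$ letters $b$. If the shared fixed point attracts for one matrix and repels for the other, then $\rho(W)=\max\{\alpha^m\beta^{-n},\alpha^{-m}\beta^n\}$. Otherwise $\rho(W)=\alpha^m\beta^n$. Comparing with $\beta^{m+n}$ gives all of~(II).
\end{proof}

Commuting pairs are reducible too, and the same two formulas show that $b$ is optimal for them.

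\begin{theorem}\label{thmIII}
If $A,B$ are well oriented and $x=y$, then only $ab$ is optimal.
\end{theorem}
\begin{proof}
In~\eqref{eqform} take $\lambda=\alpha\m$ and $\mu=\alpha$. Then $pq=\Theta>0$, and arranging $p=q$ makes $B$ the transpose of $A$. In the euclidean operator norm we get $\norm{A}=\norm{B}=s$, where $s^2=\rho(AB)$. The matrix $AB-BA$ is symmetric and nonzero, so
\[
0<\tr\bigl((AB-BA)^2\bigr)=2[(ab)^2]-2[a^2b^2].
\]
Hence $\norm{A^2}^2=\norm{B^2}^2=\rho(A^2B^2)<s^4$. If $w$ is not a power of $ab$ or $ba$, then $w^2$ contains $a^2$ or $b^2$, and $\rho(W)^2\le\norm{W^2}<s^{2\abs{w}}$.
\end{proof}

\section{Counterexamples}\label{counter}

Before using integrality we check that it is needed, which is~(IV.4). For $\beta>1$ and $p>0$, the pair
\[
A=\begin{pmatrix}1&0\\p&1\end{pmatrix},\qquad
B=\begin{pmatrix}\beta&1\\0&\beta\m\end{pmatrix}
\]
is irreducible with $\Theta=p$, hence well oriented. It has $x=2$, and realizes any values $z>y>2$. The traces below are computed from~\eqref{eqtrace}.

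For $y=3$ and $z=6.9$ we have $e<0$, but $[ab^2]=18.7>18=[b^3]$. So (IV.1) fails.

For $y=2.1$ and $z=2.41$ we have $e=0$, $[ab^2]=3.061$ and $[ab^3]=4.0181$. Then $[(ab^2)^4]<52.4<52.8<[(ab^3)^3]$, and (IV.2) fails.

For (IV.3) we look for a tie, as in~\cite[\S4]{PS}. With $y=3$, the difference $[(ab)^3]-[(ab^2)^2]$ is $-37$ at $z=7$ and $6$ at $z=8$, so it vanishes at some $z$ in between. There $e>0$, and $\rho(AB)=s^2$, $\rho(AB^2)=s^3$ for some $s$ with $s+s\m=\sqrt{z+2}>3$. Thus
\[
[abab^2]=[ab][ab^2]-[b]=s^5+s^{-5}+s+s\m-3>s^5+s^{-5},
\]
and neither $ab$ nor $ab^2$ is optimal.

\section{Integer traces and Case (IV.1)}\label{integer}

For the rest of the paper $A,B$ are as in~(IV) and, after conjugation, nonnegative. In particular they are irreducible, $x,y,z$ are integers, $2\le x\le y-1$, and $z=y^2-2+e$.

In each case we will name a candidate optimal word $v$, and set
\[
s=\rho(V)^{1/\abs{v}},\qquad\sigma=s+s\m.
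\]
Extend the length to a homomorphism $\abs{\,\cdot\,}:F_2\to\Zbb$, and define the \newword{defect} of $w\in F_2$ by
\[
\delta(w)=s^{\abs{w}}+s^{-\abs{w}}-[w].
\]
The defect is invariant under conjugation, $\delta(v)=0$, and a word $w$ has positive defect if and only if $\rho(W)<s^{\abs{w}}$. Since $[ab^2]=yz-x$, we have
\begin{equation}\label{eqdefects}
\begin{gathered}
\delta(a)=\sigma-x,\qquad\delta(b)=\sigma-y,\qquad\delta(ab)=\sigma^2-y^2-e,\\
\delta(ab^2)=(\sigma^3-3\sigma)-(y^3-3y)-(e+1)y+x.
\end{gathered}
\end{equation}
Each candidate will satisfy $\sigma\ge y\ge3$. This implies $s>5/2$ and therefore
\begin{equation}\label{eqsize}
s>y-1\ge x,\qquad s^2=\sigma s-1>2\sigma.
\end{equation}

Our first lemma deals with words made of two blocks.

\begin{lemma}\label{blocks}
Assume $s>1$. Let $u$ be a word such that $u,v$ generate $F_2$, and suppose that
\[
\delta(u)>0,\qquad s^{\abs{v}}\delta(u)>\delta(u\m v).
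\]
Then every concatenation of copies of $u$ and $v$ in which $u$ occurs has positive defect.
\end{lemma}
\begin{proof}
The matrices $U,V$ are nonnegative, and they form an irreducible pair because they generate the same group as $A,B$. Let $c$ be the constant of Lemma~\ref{form} for this pair, and let $j=\abs{u}$, $k=\abs{v}$. Then
\[
(s^k-s^{-k})(s^j-c)=s^{k+j}-s^{j-k}-s^k[u]+[u\m v]=s^k\delta(u)-\delta(u\m v)>0.
\]
So both $c$ and $\rho(U)$ are less than $s^j$, and Lemma~\ref{form} gives the claim.
\end{proof}

The second lemma lets us reduce to such words.

\begin{definition}
Let $u$ be a word. The square $u^2$ is \newword{removable} if $[u]<s^{\abs{u}}$, and the cube $u^3$ is \newword{removable} if $[u]-[u]\m<s^{\abs{u}}$. A word is \newword{tight} if none of its rotations begins with a removable square or cube.
\end{definition}

\begin{lemma}\label{cancel}
Suppose that $v$ is not a proper power, and that every tight word either has positive defect or is a power of a rotation of $v$. Then only $v$ is optimal.
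\end{lemma}
\begin{proof}
Put $r(w)=\rho(W)/s^{\abs{w}}$, which is invariant under rotation. For any word $u$, with $t=[u]$, the Cayley-Hamilton identity gives
\[
U^2=tU-I\le tU,\qquad U^3=tU^2-U\le(t-t\m)U^2,
\]
where the second inequality uses the first. These inequalities survive multiplication by a nonnegative matrix. Hence, if a word begins with a removable $u^2$ or $u^3$, cancelling one copy of $u$ strictly increases $r$. Starting from a word $w$ that is not tight, finitely many rotations and cancellations lead to a tight word $w'$, and $r(w)<r(w')\le1$. Thus $r(w)<1$ for all words $w$ except the powers of the rotations of $v$.
\end{proof}

When $\sigma\ge y$, the square $a^2$ is removable by~\eqref{eqsize}, and $\delta(a)>0$. \emph{In applying Lemma~\ref{cancel} we therefore need only consider concatenations of $ab$ and $b$}: up to rotation, every tight word other than $a$ is of this form.

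\begin{theorem}\label{thmIV1}
If $e<0$, then only $b$ is optimal.
\end{theorem}
\begin{proof}
Take $v=b$, so that $\sigma=y$ and $\delta(a)=y-x>0$. We have $\delta(a\m b)=2-xy+z=y(y-x)+e$, and so
\[
s\,\delta(a)-\delta(a\m b)=-e-\frac{y-x}{s}>0,
\]
because $-e\ge1$ and $y-x<s$. By Lemma~\ref{blocks} with $u=a$, every word containing $a$ has positive defect.
\end{proof}

\section{Case (IV.2)}\label{secIV2}

Here we cancel $abab$, and are left with the blocks $b$ and $ab^2$.

\begin{theorem}\label{thmIV2}
If $e=0$, then only $ab^2$ is optimal.
\end{theorem}
\begin{proof}
Take $v=ab^2$. By~\eqref{eqdefects}, the equation $\delta(v)=0$ reads
\[
(\sigma-y)(\sigma^2+\sigma y+y^2-3)=y-x\ge1.
\]
Hence $\delta(b)=\sigma-y>(\sigma+y)^{-2}$. In particular $\sigma>y$, and $\sigma+y<s^2$ by~\eqref{eqsize}. It follows that
\[
\delta(ab)=(\sigma+y)\,\delta(b)>(\sigma+y)\m>s^{-2}.
\]
This says that $[ab]<s^2$, so $(ab)^2$ is removable. Up to rotation, a tight concatenation of $ab$ and $b$ is therefore either $ab$, which has positive defect, or a concatenation of $b$ and $ab^2$. Since
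\[
\delta(b\m v)=\delta(ab)=(\sigma+y)\,\delta(b)<s^3\delta(b),
\]
Lemma~\ref{blocks} applies with $u=b$, and Lemma~\ref{cancel} concludes the proof.
\end{proof}

\section{Case (IV.3)}\label{secIV3}

We prove a more explicit statement. That $ab^2$ can win only when $e=1$ and $2x\le y$ was observed in~\cite[\S7]{PS}.

\begin{theorem}\label{thmIV3}
Let $e>0$. If $e\ge2$ or $2x>y$, then only $ab$ is optimal. If $e=1$ and $2x\le y$, then only $ab^2$ is optimal. In both cases $[(ab)^3]$ and $[(ab^2)^2]$ are at distance at least $2$, and the larger one belongs to the optimal word.
\end{theorem}
\begin{proof}
Suppose first that $e\ge2$ or $2x\ge y+1$. Either condition gives $e(y-1)\ge2(y-x)$. Take $v=ab$, so that $\sigma^2=y^2+e\ge10$. Then $\sigma>y$ and
\[
\delta(b)=\frac{e}{\sigma+y}>\frac{e}{2\sigma}.
\]
From $s^2+s^{-2}=z\ge8$ we get $s^{-2}<1/7<\sqrt{10}-3\le\sigma-3$, whence $s^2-1=\sigma^2-3-s^{-2}>\sigma(\sigma-1)$. Therefore
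\[
(s^2-1)\,\delta(b)>\frac{e(\sigma-1)}2>y-x=\delta(a)-\delta(b).
\]
In other words $s^2\delta(b)>\delta(a)=\delta(b\m v)$. Lemma~\ref{blocks} with $u=b$, followed by Lemma~\ref{cancel}, shows that only $ab$ is optimal.

Suppose next that $e=1$ and $2x\le y$, and take $v=ab^2$. With $\tau=y+1/(2y)$, the equation $\delta(v)=0$ gives
\[
\sigma^3-3\sigma=y^3-y-x\ge y^3-\frac{3y}2>y^3-\frac{3y}2-\frac3{4y}+\frac1{8y^3}=\tau^3-3\tau.
\]
As $t^3-3t$ increases for $t\ge2$, we obtain $\sigma>\tau$, that is, $\delta(b)>1/(2y)$. By~\eqref{eqsize} we have $s>y-1\ge2y/3$, so
\[
s=\sigma-\frac1s>y+\frac1{2y}-\frac3{2y}=y-\frac1y,
\]
and $b^3$ is removable. Up to rotation, a tight concatenation of $ab$ and $b$ is therefore either $b$ or $b^2$, which have positive defect, or a concatenation of $ab$ and $ab^2$. Now
\[
\delta(ab)=\delta(b)^2+2y\,\delta(b)-1>\delta(b)^2>\frac{\delta(b)}{2y},
\]
and $s^3>2y$ by~\eqref{eqsize}. Thus $s^3\delta(ab)>\delta(b)=\delta((ab)\m v)$. Lemma~\ref{blocks} with $u=ab$, followed by Lemma~\ref{cancel}, shows that only $ab^2$ is optimal.

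Finally, $(ab)^3$ and $(ab^2)^2$ have the same length, so the one that is a power of the optimal word has the larger trace. As in~\cite[Lemma~7.1]{PS}, we reduce modulo $z$:
\[
[(ab^2)^2]-[(ab)^3]=(yz-x)^2-2-z^3+3z\equiv x^2-2\pmod z.
\]
Since $z\ge y^2-1\ge x^2$, we have $2\le x^2-2\le z-2$. Hence the difference is none of $-1,0,1$.
\end{proof}

\begin{thebibliography}{11}

\bibitem{BW}
M.~A. Berger and Y.~Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. 166 (1992), 21--27.

\bibitem{BM}
T.~Bousch and J.~Mairesse, \emph{Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture}, J. Amer. Math. Soc. 15 (2002), 77--111.

\bibitem{G}
R.~Gao, \emph{Lyapunov maximizing measures for balanced pairs of matrices}, arXiv:2512.07340.

\bibitem{HMST}
K.~G. Hare, I.~D. Morris, N.~Sidorov, and J.~Theys, \emph{An explicit counterexample to the Lagarias-Wang finiteness conjecture}, Adv. Math. 226 (2011), 4667--4701.

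\bibitem{JS}
T.~J{\o}rgensen and K.~Smith, \emph{On certain semigroups of hyperbolic isometries}, Duke Math. J. 61 (1990), 1--10.

\bibitem{JB}
R.~M. Jungers and V.~D. Blondel, \emph{On the finiteness property for rational matrices}, Linear Algebra Appl. 428 (2008), 2283--2295.

\bibitem{LW}
J.~C. Lagarias and Y.~Wang, \emph{The finiteness conjecture for the generalized spectral radius of a set of matrices}, Linear Algebra Appl. 214 (1995), 17--42.

\bibitem{L}
P.~Laskawiec, \emph{Partial classification of spectrum maximizing products for pairs of $2\times2$ matrices}, arXiv:2406.16680.

\bibitem{MS}
I.~D. Morris and N.~Sidorov, \emph{On a Devil's staircase associated to the joint spectral radii of a family of pairs of matrices}, J. Eur. Math. Soc. 15 (2013), 1747--1782.

\bibitem{PS}
G.~Panti and D.~Sclosa, \emph{The finiteness conjecture holds in $(\SL_2\Zbb_{\ge0})^2$}, Nonlinearity 34 (2021). Our references are to the preprint arXiv:2006.16899.

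\bibitem{PW}
E.~Plischke and F.~Wirth, \emph{Duality results for the joint spectral radius and transient behavior}, Linear Algebra Appl. 428 (2008), 2368--2384.

\end{thebibliography}

\end{document}
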